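\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Ideal Free Dispersal without a Feasibility Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Mathematics Subject Classification (2020)\quad 35K57 $\cdot$ 35K65 $\cdot$ 92D15 $\cdot$ 92D25

\begin{abstract}
Cantrell, Cosner and Lam showed that a logistic population in a time-periodic habitat can reach a positive ideal free distribution exactly when the environment satisfies a pointwise inequality, and that an ideal free disperser then excludes a competitor which is not ideal free. We remove the inequality. For general decreasing density dependence, with sinks allowed, every periodic environment that can support a population has a unique ideal free distribution, which may leave part of the habitat empty. It is produced by a limit of diffusion-advection strategies that crosses empty regions instantly. This strategy excludes any finite set of competitors, unless a mixture of them is itself ideal free. The competitors decay exponentially if they all enter a sink, and exactly at the rate $1/t$ otherwise. If the ideal free distribution is not positive, then no community of ordinary strategies is evolutionarily stable, whatever its dynamics, and each such community is driven extinct by a single smooth strategy. For two species we also obtain the exact criterion for exclusion without assuming periodicity.
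\end{abstract}

\section{Introduction}\label{sec:1}

A population has an ideal free distribution (IFD) if none of its members would do better elsewhere. In the formulation of Fretwell and Lucas \cite{FL}, fitness is the same at all occupied sites and is no higher at the empty ones. A central finding in the theory of dispersal is that movement which produces an IFD is favored by selection. It resists invasion, so it is an evolutionarily stable strategy (ESS), and it invades other strategies, so it is a neighborhood invader strategy (NIS). For reaction-diffusion-advection models in static habitats this was proved in \cite{CCLou,ALM,KB}.

Cantrell and Cosner \cite{CC} treated periodic habitats whose total carrying capacity is constant. Cantrell, Cosner and Lam \cite{CCL} then treated the growth rate $r(x,t)(1-u/K(x,t))$ with arbitrary positive periodic $r$ and $K$. They called a positive periodic solution an IFD if its fitness depends on time only, and proved that some strategy produces an IFD if and only if
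\begin{equation}\label{eq:R}
r(x,t)>\frac{M_B'(t)}{M_B(t)}\qquad\text{for all }x,t,
\end{equation}
where $M_B$ solves a Bernoulli equation determined by $r$ and $K$. Their main theorem \cite[Theorem 4.1]{CCL} says that, when \eqref{eq:R} holds, an ideal free species globally excludes one competitor that is not ideal free. Lam and Zhang \cite{LZ} extended this theory to $N$ species in a network of patches. Cantrell, Cosner, Lam and Zhang \cite{CCLZ} extended it, by a Lyapunov functional, to periodic diffusive Lotka--Volterra systems with any number of prey and predator species. Both papers find conditions for a joint IFD to be feasible and establish its advantage under those conditions.

This leaves the environments in which \eqref{eq:R} fails, and those in which the intrinsic growth rate changes sign. When \eqref{eq:R} fails, it is shown in \cite{CCL} that every $T$-periodic community can be invaded. The possibility of an aperiodic ESS with three or more species remains \cite[Remark 4.5]{CCL}, and the authors suggest that species may replace one another forever. Unused habitat has been considered in other frameworks, such as integrodifference equations \cite{CCZ} and models with instantaneous redistribution among patches \cite{EHS}. For diffusion it causes a degeneracy, since a positive diffusion rate and a bounded drift put individuals everywhere; see also the discussion in \cite{BI}.

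We show that the ideal free principle holds in all of these environments, and that \eqref{eq:R} only decides whether the optimal strategy has bounded coefficients. We describe a strategy by the distribution $\rho$ that it would generate in the absence of births and deaths, together with a conductance and a current. In these coordinates the model remains well posed when $\rho$ vanishes, and the enlarged class always contains an ESS. We determine the global dynamics of every community that is capable of an IFD, and show that every other community can be invaded. For the original class of smooth strategies we prove that the exclusion theorem survives the failure of \eqref{eq:R}, provided the winning strategy may depend on bounds for its competitors.

Several of our tools are borrowed. The operator we use combines the diffusion $\Delta(u/K)$ of Korobenko and Braverman \cite{KB} with the Poisson equation of \cite{CC}. Limiting profiles of the dispersal operator also describe strategies in \cite{CCLL}, and the normalization by total population size comes from \cite{CCL}. Our Lyapunov functional is of the logarithmic type that goes back to Goh \cite{Goh}. For a positive IFD and logistic growth, the exclusion of several competitors should be credited to \cite{LZ,CCLZ}. Our contribution is the treatment of an IFD that vanishes somewhere, together with the sharp rates and the aperiodic criterion.

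Section \ref{sec:2} introduces the strategies and the notion of IFD. In Section \ref{sec:3} we construct the IFD and a strategy that produces it. Section \ref{sec:4} contains the main theorems on competition and their proofs, and Section \ref{sec:5} discusses their meaning and limits. The linear theory of the degenerate equation is in the Appendix. Results of \cite{CCL} are numbered as in its arXiv version.

\section{Dispersal strategies and IFD in habitats with empty regions}\label{sec:2}

\subsection{The single species model}

Let $\Omega\subset\R^n$ be a bounded smooth domain with outer normal $n$, scaled so that $|\Omega|=1$. Integrals without a domain are over $\Omega$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. We start from
\begin{equation}\label{eq:single}
\begin{cases}
\partial_tu=\nabla\cdot[\mu\nabla u-u\vec P]+uf(x,t,u)&\text{in }\Omega\times(0,\infty),\\
n\cdot[\mu\nabla u-u\vec P]=0&\text{on }\partial\Omega\times(0,\infty).
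\end{cases}
\end{equation}
Put $f_0(t)=\max_{x\in\bar\Omega}f(x,t,0)$. We assume:
\begin{description}
\item[(H1)] $f\in C^1(\bar\Omega\times\R\times[0,\infty))$ is $T$-periodic in $t$, and $\partial_uf\le-\beta$ for a constant $\beta>0$;
\item[(H2)] $\int_0^Tf_0(t)\,dt>0$.
\end{description}
We often write $f(u)$ for $f(x,t,u)$. Since dispersal conserves individuals, the total size $m=\int u$ satisfies
\begin{equation}\label{eq:mass}
m'=\int uf(u)\le m\,(f_0-\beta m).
\end{equation}
If (H2) fails, this forces $m\to0$ under every strategy. Thus (H2) excludes only the environments in which nothing survives.

\subsection{A larger class of strategies}

We call $(\mu,\vec P)$ \emph{classical} if $\mu>0$ and $\vec P$ are $T$-periodic and of class $C^2$. For such a pair, \eqref{eq:single} with $f=0$ has a unique positive periodic solution $\rho$ with $\int\rho=1$, namely its principal eigenfunction. Set $a=\mu\rho$ and $J=\rho\vec P-\mu\nabla\rho$. Then $\partial_t\rho+\nabla\cdot J=0$, $n\cdot J=0$ on $\partial\Omega$, and
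\[
\mu\nabla u-u\vec P=a\nabla w-wJ\qquad\text{when }u=\rho w.
\]
The right side makes sense even if $\rho$ has zeros.

\begin{definition}\label{def:strategy}
A \emph{strategy} is a triple $S=(\rho,a,J)$ of $T$-periodic functions on $\bar\Omega\times\R$ such that
\begin{itemize}
\item[(i)] the \emph{profile} $\rho$ is nonnegative and Lipschitz, with $\int\rho=1$ for all $t$;
\item[(ii)] $a>0$, and $a$, $1/a$ and the vector field $J$ are bounded and measurable;
\item[(iii)] $\int\varphi\,\partial_t\rho=\int J\cdot\nabla\varphi$ for a.e.\ $t$ and all $\varphi\in W^{1,1}(\Omega)$.
\end{itemize}
It is \emph{regular} if $\min\rho>0$, and \emph{singular} otherwise.
\end{definition}

A population that uses $S$ and has per capita growth rate $F(x,t)$ has density $u=\rho w$, where
\begin{equation}\label{eq:lin}
\partial_t(\rho w)=\nabla\cdot[a\nabla w-wJ]+\rho wF\ \text{ in }\Omega,\qquad n\cdot[a\nabla w-wJ]=0\ \text{ on }\partial\Omega.
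\end{equation}
Solutions are understood in the weak sense of the Appendix, with $w(\cdot,0)$ bounded and nonnegative. A regular strategy is a strategy of the form \eqref{eq:single}, with the bounded coefficients
\[
\mu=a/\rho,\qquad \vec P=(J+\mu\nabla\rho)/\rho.
\]
For a singular strategy, \eqref{eq:lin} is elliptic in the interior of $\{\rho=0\}$. Individuals cross that set but spend no time in it. Proposition \ref{prop:wp} shows that the resulting population model is well posed, and that its solutions are limits of solutions for regular strategies.

\subsection{Fitness and the ideal free distribution}

\begin{definition}\label{def:IFD}
Let $\theta\ge0$ be continuous and $T$-periodic, with $M(t)=\int\theta>0$. We call $\theta$ an \emph{IFD} if there is a continuous function $\lambda(t)$ such that
\begin{equation}\label{eq:IFD}
f(x,t,\theta)\le\lambda(t),\qquad f(x,t,\theta)=\lambda(t)\ \text{ where }\theta>0,\qquad M'=\lambda M.
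\end{equation}
\end{definition}

The first two conditions are those of Fretwell and Lucas. The third is the balance of births and deaths, and follows from the second if $\theta$ solves the population model. For positive periodic solutions we therefore recover the definition in \cite{CCL}. In terms of the pathwise fitness introduced there, no path can earn more than $\int_0^T\lambda\,dt=0$ in one period, and a path that stays in the occupied region earns exactly this amount.

\section{The existence of an IFD strategy in every environment}\label{sec:3}

The construction has three steps. At a fixed time, a population of given size is spread over the best sites until their fitness is equal. The common fitness level then gives a scalar equation for the size, which replaces the Bernoulli equation of \cite{CCL}. Finally, a Poisson equation supplies a current that moves the population as required.

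\subsection{The equation for the total population}

For $\ell\in\R$, let $\Theta(x,t,\ell)$ be the positive solution $u$ of $f(x,t,u)=\ell$ if $\ell<f(x,t,0)$, and let it be $0$ otherwise. By (H1), $\Theta$ is locally Lipschitz and nonincreasing in $\ell$, and it tends uniformly to $\infty$ as $\ell\to-\infty$. The next lemma includes a floor $\ep$ on the profile. The case $\ep=0$ gives the IFD, and the case $\ep>0$ is used for Theorem \ref{thm:displace}.

\begin{lemma}\label{lem:floor}
There are $\ep_0>0$ and $B_0\ge1$ with the following property. For each $\ep\in[0,\ep_0]$ there are Lipschitz $T$-periodic functions $\theta_\ep(x,t)$ and $\ell_\ep(t)$ such that $M_\ep=\int\theta_\ep$ and $d_\ep=\ell_\ep-f(\theta_\ep)$ satisfy
\begin{itemize}
\item[\rm(i)] $1/B_0\le M_\ep\le B_0$ and $\ep\le\theta_\ep/M_\ep\le B_0$;
\item[\rm(ii)] $d_\ep\ge0$, and $d_\ep=0$ where $\theta_\ep>\ep M_\ep$;
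\item[\rm(iii)] $M_\ep'=\int\theta_\ep f(\theta_\ep)=M_\ep\left(\ell_\ep-\ep\int d_\ep\right)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $0\le\ep\le1/2$ and $s>0$. By continuity there is $\ell$ such that
\begin{equation}\label{eq:level}
\int\vartheta=s,\qquad\text{where }\vartheta=\max\{\Theta(x,t,\ell),\ep s\}.
\end{equation}
The function $d=\ell-f(\vartheta)$ is nonnegative and vanishes where $\vartheta>\ep s$. Since $\vartheta\le s$ somewhere and $\Theta\not\equiv0$, we have $\min_xf(x,t,s)\le\ell<f_0(t)$. So $\ell$, $\vartheta$ and $d$ are bounded for bounded $s$, uniformly in $t$ and $\ep$.

The set $\{\Theta>\ep s\}$ has measure at least $s/(2\sup\Theta)$. On this set, lowering $\ell$ raises $\Theta$ at a rate bounded below, because $\partial_uf$ is locally bounded. Hence the solution $\ell=\ell(t,s)$ of \eqref{eq:level} is unique, and it is locally Lipschitz on $\R\times(0,\infty)$. Consider
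\begin{equation}\label{eq:ODE}
s'=s\,G(t,s),\qquad G(t,s)=\frac1s\int\vartheta f(\vartheta)=\ell-\ep\int d .
\end{equation}
As in \eqref{eq:mass}, $G\le f_0-\beta s$. So $G<0$ for $s\ge\bar s:=1+\max f_0/\beta$, and $|G|\le C$ for $s\le\bar s$.

Choose $\alpha>0$ with $\int_0^T(f_0-2\alpha)\,dt>0$. We have $\int\Theta(x,t,\ell(t,s))\,dx\le s$, whereas $\inf_t\int\Theta(x,t,f_0(t)-\alpha)\,dx>0$. Therefore $\ell\ge f_0-\alpha$ for small $s$, and there are $s_1\in(0,\bar s)$ and $\ep_0\in(0,1/2]$ such that $G\ge f_0-2\alpha$ for $s\le s_1$ and $\ep\le\ep_0$. Thus every solution starting at or below $\underline s=s_1e^{-CT}$ has grown after one period.

The period map of \eqref{eq:ODE} consequently has a fixed point in $[\underline s,\bar s]$. The corresponding periodic solution $M_\ep$ takes values in $[\underline se^{-CT},\bar s]$. Define $\theta_\ep$ and $\ell_\ep$ by taking $s=M_\ep(t)$ in \eqref{eq:level}.
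\end{proof}

\subsection{Uniqueness and the feasibility condition}

\begin{theorem}\label{thm:IFD}
Under {\rm(H1)} and {\rm(H2)} there is exactly one IFD $\theta^*$, and it is Lipschitz.
\end{theorem}

\begin{proof}
The function $\theta_0$ of Lemma \ref{lem:floor} is an IFD. Conversely, \eqref{eq:IFD} implies $\theta=\Theta(x,t,\lambda(t))$. Hence $\lambda=\ell(t,M)$, and $M$ solves \eqref{eq:ODE} with $\ep=0$. Two distinct periodic solutions of this equation would be strictly ordered, and both would satisfy $\int_0^T\ell(t,M(t))\,dt=0$. This is impossible, since $\ell(t,s)$ is strictly decreasing in $s$ when $\ep=0$.
\end{proof}

From now on $M$ and $\lambda$ belong to $\theta^*$, and
\[
\rho^*=\theta^*/M,\qquad F^*=f(\theta^*),\qquad\sigma=\lambda-F^*=\big(\lambda-f(x,t,0)\big)_+ .
\]
Note that $\sigma\ge0$ and $\sigma\theta^*=0$. We call $\{\sigma>0\}$ the \emph{sink}. It consists of the places and times at which even an isolated individual would do worse than the rest of the population.

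\begin{remark}\label{rmk:R}
Let $f=r(1-u/K)$ with $r,K>0$. The function $M_B$ in \eqref{eq:R} is the unique positive periodic solution of $M_B=\int K-(M_B'/M_B)\int K/r$ \cite[Lemma 3.1]{CCL}. If $r\ge M_B'/M_B$ everywhere, then $K(1-M_B'/(rM_B))$ is an IFD with $\sigma\equiv0$. Conversely, if $\sigma\equiv0$, then $\theta^*=K(1-\lambda/r)$, and integration gives $M=M_B$. Hence \eqref{eq:R} holds on $\bar\Omega\times\R$ if and only if $\min\theta^*>0$, and the sink is nonempty if and only if $r<M_B'/M_B$ somewhere.
\end{remark}

\subsection{Construction of the strategy}

Let $\rho$ satisfy Definition \ref{def:strategy}(i). Since $\partial_t\rho$ is bounded and has mean zero, we can solve
\begin{equation}\label{eq:poisson}
-\Delta q=\partial_t\rho\ \text{ in }\Omega,\qquad n\cdot\nabla q=0\ \text{ on }\partial\Omega,
\end{equation}
and $\nabla q$ is bounded by the $W^{2,p}$ estimate with $p>n$. So $(\rho,a,\nabla q)$ is a strategy for every admissible $a$. It is classical, with smooth coefficients, if $\rho$ and $a$ are smooth and positive. We call a strategy \emph{ideal free} if its profile is $\rho^*$.

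\begin{theorem}\label{thm:strategy}
Ideal free strategies exist in every environment satisfying {\rm(H1)} and {\rm(H2)}. Each of them has $\theta^*$ as a periodic solution of the single species model.
\end{theorem}

\begin{proof}
Existence follows from \eqref{eq:poisson} with $\rho=\rho^*$. The function $w=M(t)$ solves \eqref{eq:lin} with $F=\lambda$, and $\rho^*\lambda=\rho^*f(\theta^*)$.
\end{proof}

If a classical strategy has a positive periodic solution which is an IFD, then this solution is $\theta^*$, and $\theta^*/M$ solves \eqref{eq:single} with $f=0$. The profile is then $\rho^*$, so our terminology agrees with \cite{CCL}.

\begin{remark}\label{rmk:islands}
Instantaneous crossing cannot be avoided in general. Take $\Omega=(0,1)$ and $f=g-u$, where $g=(2+\sin t\cos\pi x)\cos2\pi x$. Then $\theta^*=g_+$, $M=2/\pi$ and $\lambda=0$. The interval $(1/4,3/4)$ is always empty and the net growth rate is zero wherever there are individuals, yet $\int_0^{1/2}\theta^*\,dx$ varies with $t$. Any local movement producing $\theta^*$ must therefore carry a nonzero flux through a region of zero density.
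\end{remark}

\section{An IFD is necessary and sufficient for evolutionary stability}\label{sec:4}

Consider $N\ge1$ species with strategies $S_i=(\rho_i,a_i,J_i)$ and densities $u_i=\rho_iw_i$, governed by
\begin{equation}\label{eq:system}
\begin{cases}
\partial_t(\rho_iw_i)=\nabla\cdot[a_i\nabla w_i-w_iJ_i]+u_if(x,t,U),\quad U=\sum_ju_j,&\text{in }\Omega\times(0,\infty),\\
n\cdot[a_i\nabla w_i-w_iJ_i]=0&\text{on }\partial\Omega\times(0,\infty).
\end{cases}
\end{equation}
By a \emph{solution} we mean one with $w_i(\cdot,0)$ bounded and nonnegative and $\int u_i(\cdot,0)>0$ for every $i$. The mixtures of the strategies that are ideal free form the set
\[
\cC=\Big\{\eta\in[0,\infty)^N:\ \sum_i\eta_i\rho_i\equiv\rho^*\Big\}.
\]
Every $\eta\in\cC$ satisfies $\sum_i\eta_i=1$. Only (H1) and (H2) are assumed in the following theorems. The first extends \cite[Theorem 4.1]{CCL} to every environment.

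\begin{theorem}\label{thm:main}
Suppose $\cC\ne\emptyset$. For each solution of \eqref{eq:system} there is $\eta\in\cC$ such that
\[
\|u_i(\cdot,t)-\eta_iM(t)\rho_i(\cdot,t)\|_\infty\to0\quad\text{as }t\to\infty,\qquad1\le i\le N.
\]
Moreover, $\eta_i>0$ if and only if some point of $\cC$ has positive $i$th coordinate. In particular, if $S_1$ is ideal free, then $(\theta^*,0,\dots,0)$ attracts every solution if and only if
\begin{description}
\item[(C)] $\rho^*$ is not a convex combination of $\rho_2,\dots,\rho_N$.
\end{description}
\end{theorem}

For $N=2$, (C) says that the competitor is not ideal free. If $\theta^*$ has a zero, then (C) holds for every collection of regular competitors. The speed of exclusion depends on whether they enter the sink.

\begin{theorem}\label{thm:rate}
Suppose $S_1$ is ideal free and {\rm(C)} holds. For every solution:
\begin{itemize}
\item[\rm(a)] If $\sigma\rho_j\not\equiv0$, then $\|u_j\|_\infty$ decays exponentially. If this holds for all $j\ge2$, then so does $\|u_1-\theta^*\|_2$.
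\item[\rm(b)] If $\sigma\rho_j\equiv0$ for some $j\ge2$, then there are $c,C>0$ such that, for large $t$,
\[
\frac ct\le\sum_{j\ge2}\|u_j\|_\infty\le\frac Ct,\qquad\|u_1-\theta^*\|_2\le\frac Ct.
\]
\end{itemize}
\end{theorem}

In particular, the competitor in \cite[Theorem 4.1]{CCL} always decays at the exact rate $1/t$.

We turn to necessity. Given a solution of \eqref{eq:system} and a further strategy $S=(\rho,a,J)$, let $w$ solve \eqref{eq:lin} with $F=f(U)$ and $\int\rho w>0$. The \emph{invasion exponent} is
\[
\Lambda(S)=\liminf_{t\to\infty}\frac1t\log\int\rho w .
\]
It does not depend on the initial value of $w$, by Lemma \ref{lem:harnack}. The resident solution need not be periodic.

\begin{theorem}\label{thm:invade}
\begin{itemize}
\item[\rm(a)] If $\cC\ne\emptyset$, then $\Lambda(S)\le0$ for every solution and every $S$, even with $\limsup$ in place of $\liminf$.
\item[\rm(b)] If $\cC=\emptyset$, there are a classical strategy $S$ and $\delta>0$ such that $\Lambda(S)\ge\delta$ for every solution.
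\item[\rm(c)] If $S$ is ideal free, then for every solution
\[
\Lambda(S)\ge\beta\,\liminf_{t\to\infty}\frac1t\int_0^t\frac{\|U-\theta^*\|_2^2}{M}\,ds .
\]
\end{itemize}
\end{theorem}

\begin{remark}
When \eqref{eq:R} fails, $\cC=\emptyset$ for every community of classical strategies. Part (b) therefore rules out the aperiodic ESS left possible by \cite[Remark 4.5]{CCL}.
\end{remark}

Such communities can also be replaced outright, without using singular strategies. For $B\ge1$, let $\cS_B$ be the set of strategies with $1/B\le\rho\le B$ and $a\ge1/B$. Every regular strategy lies in some $\cS_B$.

\begin{theorem}\label{thm:displace}
Suppose $\theta^*$ has a zero, and let $B\ge1$. There are a classical strategy $S_1$ with smooth coefficients and $\delta>0$ with the following property. For every $N$, all $S_2,\dots,S_N\in\cS_B$ and every solution of \eqref{eq:system},
\[
\|u_j\|_\infty=O(e^{-\delta t})\quad(j\ge2),\qquad\|u_1-\hat\theta\|_\infty\to0,
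\]
where $\hat\theta$ is the positive periodic solution of \eqref{eq:single} for $S_1$.
\end{theorem}

\begin{corollary}\label{cor}
Any finite set of regular strategies satisfying {\rm(C)} is globally excluded by some regular strategy. The latter can be chosen independently of the set if and only if $\min\theta^*>0$.
\end{corollary}

\begin{proof}
If $\min\theta^*>0$, apply Theorems \ref{thm:strategy} and \ref{thm:main}. Otherwise apply Theorem \ref{thm:displace}, which also shows that each regular strategy is excluded by another one.
\end{proof}

The extension to aperiodic environments is Theorem \ref{thm:aper} in Subsection \ref{sec:aper}.

\subsection{Basic estimates}

For a solution of \eqref{eq:system}, write $F=f(U)$, $m_i=\int u_i$ and $m=\sum_im_i$.

\begin{lemma}\label{lem:bounds}
Suppose $\rho_i\le B$ and $a_i\ge1/B$ for all $i$. There is $C_0$, depending only on $f$, $\Omega$ and $B$, such that each solution satisfies, for $t$ beyond some time $t_0$,
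\[
U+|F|\le C_0,\qquad m_i/C_0\le w_i\le C_0m_i\quad(1\le i\le N).
\]
\end{lemma}

\begin{proof}
Inequality \eqref{eq:mass} holds for $m$, so eventually $m\le2\max f_0/\beta$. Since $F\le\max f_0$, Lemmas \ref{lem:comp} and \ref{lem:harnack} give $w_i\le Cm_i(k)$ for $k+1<t<k+2$ and every integer $k\ge0$. Multiplying by $\rho_i$ and summing bounds $U$, and hence $F$, for large $t$. The same lemmas now give $w_i\ge m_i(k)/C$. Finally, $|m_i'|\le\|F\|_\infty m_i$ shows that $m_i>0$ and that $m_i(t)$ is comparable to $m_i(k)$.
\end{proof}

If a solution $w$ of \eqref{eq:lin} is bounded above and away from zero on a time interval, then identity \eqref{eq:entropy} gives
\begin{equation}\label{eq:log}
\frac d{dt}\int\rho\log w=\int a|\nabla\log w|^2+\int\rho F .
\end{equation}
We now take $t\ge t_0$ and set
\[
z_i=\frac{w_i}M,\qquad y_i=\frac{m_i}M,\qquad X_i=\int\rho_i(z_i-y_i)^2,\qquad\omega=\|U-\theta^*\|_2,\qquad V=F-\lambda .
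\]
Then $z_i$ solves \eqref{eq:lin} with potential $V=(F-F^*)-\sigma$, and $\|F-F^*\|_2\le C\omega$. Since $(m/M)'=M^{-1}\int UV$, we have
\begin{equation}\label{eq:D}
D:=\frac1M\int(\theta^*-U)V=\int\rho^*V-\Big(\frac mM\Big)' .
\end{equation}
For $\eta\in\R^N$ let $\Gamma(\eta)=\|\sum_i\eta_i\rho_i-\rho^*\|_{L^2(\Omega\times(0,T))}$, and write $y=(y_1,\dots,y_N)$.

\begin{lemma}\label{lem:D}
There are $c,C>0$, independent of the solution, such that for $t\ge t_0$ and integers $k\ge t_0/T$,
\begin{gather}
D\ge\frac1M\Big(\beta\omega^2+\int\sigma U\Big),\label{eq:D1}\\
X_i'\le-cX_i+CD,\qquad|y_i'|^2\le CD,\label{eq:D2}\\
\Gamma(y(kT))^2\le C\int_{kT}^{(k+1)T}\Big(D+\sum_iX_i\Big)dt.\label{eq:D3}
\end{gather}
\end{lemma}

\begin{proof}
By (H1), $(\theta^*-U)(F-F^*)\ge\beta(U-\theta^*)^2$. Also $-(\theta^*-U)\sigma=\sigma U$. This proves \eqref{eq:D1}, which is a form of the monotonicity argument familiar from mean field games \cite{LL}.

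Since $z_i$ and $\sigma$ are bounded and $\rho_iz_i\le U/M$,
\[
\int\rho_iz_i^2V^2\le C\omega^2+C\int\sigma U\le CD .
\]
As $y_i'=\int\rho_iz_iV$, the bound on $y_i'$ follows. Identity \eqref{eq:entropy}, applied to $X_i=\int\rho_iz_i^2-y_i^2$, gives
\[
X_i'=-2\int a_i|\nabla z_i|^2+2\int\rho_iz_i(z_i-y_i)V .
\]
The Poincar\'e inequality \eqref{eq:poincare} and Young's inequality complete the proof of \eqref{eq:D2}. For \eqref{eq:D3}, write
\[
\sum_iy_i(kT)\rho_i-\rho^*=\frac{U-\theta^*}M-\sum_i\rho_i(z_i-y_i)-\sum_i\big(y_i(t)-y_i(kT)\big)\rho_i ,
\]
take the $L^2$ norm over $\Omega\times(kT,(k+1)T)$, and use \eqref{eq:D1} and \eqref{eq:D2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\noindent{\bf Step 1.} \emph{A Lyapunov functional.} Let $h(s)=s-1-\log s$. For $\eta\in\cC$ define
\[
E_\eta=\sum_{\eta_i=0}y_i+\sum_{\eta_i>0}\eta_i\int\rho_i\,h(z_i/\eta_i)\ge0 .
\]
Up to an additive constant, $E_\eta=m/M-\sum_i\eta_i\int\rho_i\log z_i$. By \eqref{eq:log}, \eqref{eq:D} and $\sum_i\eta_i\rho_i=\rho^*$,
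\begin{equation}\label{eq:E}
E_\eta'=-D-\sum_i\eta_i\int a_i|\nabla\log z_i|^2\le-D .
\end{equation}
Hence $\int_{t_0}^\infty D\,dt<\infty$. If $\eta_i>0$, Jensen's inequality gives $\eta_ih(y_i/\eta_i)\le E_\eta(t_0)$, so that $\inf_{t\ge t_0}y_i>0$.

\medskip
\noindent{\bf Step 2.} \emph{Selection of the limit.} By \eqref{eq:D2}, each $X_i$ is integrable and tends to zero. By \eqref{eq:D3}, $\Gamma(y(kT))\to0$. So along a subsequence $y(kT)$ converges to a point of $\cC$, which we now call $\eta$. If $\eta_i>0$, then $z_i$ lies between two positive constants by Step 1 and Lemma \ref{lem:bounds}. Therefore $\int\rho_ih(z_i/\eta_i)$ is comparable to
\[
\int\rho_i(z_i-\eta_i)^2=X_i+(y_i-\eta_i)^2 .
\]
It follows that $E_\eta(kT)\to0$ along the subsequence. Since $E_\eta$ is nonincreasing, $E_\eta(t)\to0$. Thus $\int\rho_i|z_i-\eta_i|\to0$ for every $i$.

\medskip
\noindent{\bf Step 3.} \emph{Uniform convergence.} Fix $\tau\in(0,1)$. Let $\tilde z$ solve \eqref{eq:lin} for $S_i$ with zero potential, starting from $z_i$ at time $t-\tau$. By Lemma \ref{lem:comp}, $|z_i-\tilde z|\le C\tau$ at time $t$. Constants are solutions when the potential is zero. So Lemma \ref{lem:harnack}, applied to the positive and negative parts of $z_i(\cdot,t-\tau)-\eta_i$, gives
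\[
\|\rho_i(z_i-\eta_i)(\cdot,t)\|_\infty\le C\tau+C_\tau\int(\rho_i|z_i-\eta_i|)(x,t-\tau)\,dx .
\]
Let $t\to\infty$ and then $\tau\to0$ to obtain the asserted convergence. Step 1 applies to every point of $\cC$, which gives the statement about the positive coordinates of $\eta$.

Finally, let $\rho_1=\rho^*$, so that $e_1=(1,0,\dots,0)\in\cC$. Any other point $\eta\in\cC$ has $\eta_1<1$ and gives $\rho^*=\sum_{j\ge2}\eta_j\rho_j/(1-\eta_1)$. Conversely, a violation of (C) gives a point of $\cC$ other than $e_1$. So (C) is equivalent to $\cC=\{e_1\}$. \qed

\subsection{Proof of Theorem \ref{thm:rate}}

Put $Y=\sum_{j\ge2}y_j$ and $H=\int\rho^*h(z_1)$, so that $E_{e_1}=Y+H$. By Theorem \ref{thm:main}, $\omega\to0$ and $Y\to0$. By Lemma \ref{lem:bounds}, $\sum_{j\ge2}\|u_j\|_\infty$ is comparable to $Y$. Moreover, $z_1$ lies between positive constants, so $H$ is comparable to $X_1+(y_1-1)^2$, and $\|u_1-\theta^*\|_2^2\le CH$.

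\medskip
\noindent{\bf Step 1.} \emph{Two differential inequalities.} Since $z_j/y_j$ lies between $1/C_0$ and $C_0$,
\begin{equation}\label{eq:yj}
(\log y_j)'=\int\rho_j\frac{z_j}{y_j}(F-F^*-\sigma)\le C\omega-c\int\sigma\rho_j .
\end{equation}
Next, $\rho^*V=\rho^*(F-F^*)$ and $F=f(u_1)+O(Y)$. So \eqref{eq:log} and \eqref{eq:poincare} give
\begin{align*}
H'&=\frac1M\int(u_1-\theta^*)(F-F^*)-\int a_1|\nabla\log z_1|^2\\
&\le-c\|u_1-\theta^*\|_2^2+CY\|u_1-\theta^*\|_2-cX_1 .
\end{align*}
As $|y_1-1|\le\|u_1-\theta^*\|_2/M$, we conclude that
\begin{equation}\label{eq:H}
H'\le-cH+CY^2 .
\end{equation}
Part (a) follows from \eqref{eq:yj} and \eqref{eq:H}.

\medskip
\noindent{\bf Step 2.} \emph{The lower bound in {\rm(b)}.} Let $Y_0>0$ be the sum of those $y_j$, $j\ge2$, with $\sigma\rho_j\equiv0$. The equality in \eqref{eq:yj} gives $|Y_0'|\le C\omega Y_0$. Thus $Y_0$ decays more slowly than any exponential, and $Y\le2Y_0$ for large $t$ by (a). By \eqref{eq:H},
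\[
(H/Y_0^2)'\le-(c-C\omega)H/Y_0^2+C,
\]
so $H\le CY_0^2$ for large $t$. Hence $\omega\le C(H^{1/2}+Y)\le CY_0$. Therefore $Y_0'\ge-CY_0^2$, which gives $Y_0\ge c/t$.

\medskip
\noindent{\bf Step 3.} \emph{The upper bound in {\rm(b)}.} By \eqref{eq:E} and \eqref{eq:D2}, for small $\kappa>0$ the function $\tilde E=Y+H+\kappa\sum_iX_i$ satisfies $\tilde E'\le-c(D+\sum_iX_i)$. We have $X_1\le CH\le CY^2$ and $X_j\le Cy_j^2$, so $Y\le\tilde E\le CY$ for large $t$.

By (C), the linear map $(s,\eta_2,\dots,\eta_N)\mapsto s\rho^*+\sum_{j\ge2}\eta_j\rho_j$ vanishes on $\R\times[0,\infty)^{N-1}$ only at the origin. Compactness and homogeneity give $\Gamma(y)\ge cY$. Now \eqref{eq:D3} yields
\[
\tilde E(kT)-\tilde E((k+1)T)\ge c\,\tilde E(kT)^2 .
\]
So $1/\tilde E$ increases by at least $c$ in each period, and $Y\le\tilde E\le C/t$. Finally, $\|u_1-\theta^*\|_2\le CH^{1/2}\le CY$. \qed

\subsection{Proof of Theorem \ref{thm:invade}}

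If $\cC\ne\emptyset$, then $\|U-\theta^*\|_\infty\to0$ by Theorem \ref{thm:main}. Hence $F\le\lambda+o(1)$ uniformly, and $\log\int\rho w\le\int_0^t\lambda\,ds+o(t)=o(t)$. This proves (a).

For any $S$, Lemmas \ref{lem:comp} and \ref{lem:harnack} allow us to apply \eqref{eq:log} to the invader. Together with \eqref{eq:D} it gives, for large $t$,
\[
\frac d{dt}\int\rho\log w\ge\int\rho F\ge\lambda+D+\Big(\frac mM\Big)'-C_0\sup|\rho-\rho^*| .
\]
Here $C_0$ depends only on the residents' strategies and the environment. The function $m/M$ is bounded, $\lambda$ has mean zero, and $\log\int\rho w\ge\int\rho\log w$. Therefore
\begin{equation}\label{eq:Lambda}
\Lambda(S)\ge\liminf_{t\to\infty}\frac1t\int_{t_0}^tD\,ds-C_0\sup|\rho-\rho^*| .
\end{equation}
With \eqref{eq:D1}, this proves (c).

Suppose $\cC=\emptyset$. The function $\Gamma$ is continuous and positive on $[0,\infty)^N$, and $\Gamma(\eta)\ge\sqrt T\,|\sum_i\eta_i-1|$. So it has a positive minimum there. By \eqref{eq:D2}, $\int_{t_0}^tX_i\,ds\le C+C\int_{t_0}^tD\,ds$. Summing \eqref{eq:D3} over $k$, we see that the $\liminf$ in \eqref{eq:Lambda} is at least a constant $2\delta>0$ that is independent of the solution. Choose a smooth positive periodic $\rho$ with $\int\rho=1$ and $C_0\sup|\rho-\rho^*|\le\delta$. With $q$ from \eqref{eq:poisson}, the strategy $(\rho,1,\nabla q)$ proves (b). \qed

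\subsection{Proof of Theorem \ref{thm:displace}}

The winning strategy will have a low floor on its profile and will mix rapidly. Its competitors cannot keep their density as low as this floor, and so they spend too much time in the poor habitat.

\medskip
\noindent{\bf Step 1.} \emph{Choice of the floor.} We may assume $B\ge B_0+1$. Let $C_0$ be given by Lemma \ref{lem:bounds}, and fix $\ep=\min\{\ep_0,1/(2BC_0)\}$. In the notation of Lemma \ref{lem:floor}, put
\[
\rho_\ep=\frac{\theta_\ep}{M_\ep},\qquad\lambda_\ep=\frac{M_\ep'}{M_\ep},\qquad\bar d=\int d_\ep,\qquad g=f(\theta_\ep)-\lambda_\ep=\ep\bar d-d_\ep .
\]
Then $\int\theta_\ep g=0$. If $d_\ep\equiv0$, then $\theta_\ep$ is a positive IFD, contrary to Theorem \ref{thm:IFD} and our hypothesis. Hence
\[
\delta:=\frac\ep{3T}\int_0^T\bar d\,dt>0 .
\]
Let $A\ge1$ and $\nu\in(0,1)$, to be chosen below. Take a smooth positive periodic $\rho_1$ with $\int\rho_1=1$ and $|\rho_1-\rho_\ep|\le\nu$. Let $S_1=(\rho_1,A,\nabla q)$, with $q$ from \eqref{eq:poisson}. Lemma \ref{lem:bounds} applies with the same $C_0$ for all $A$, $\nu$ and $N$, and the constants below are likewise independent of them. For $j\ge2$ and $t\ge t_0$ we have $2\ep m_j\le u_j\le BC_0m_j$, and so
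\begin{equation}\label{eq:loss}
\int u_jg\le-\ep\,\bar d\,m_j .
\end{equation}

\noindent{\bf Step 2.} \emph{The total density is close to $\theta_\ep$ on average.} Let
\[
E=\frac m{M_\ep}-\int\rho_1\log\frac{w_1}{M_\ep},\qquad I=\int|\nabla\log w_1|^2 .
\]
By Jensen's inequality, $E\ge1$. By \eqref{eq:log}, (H1) and $\int\theta_\ep g=0$,
\begin{align*}
E'&\le\frac1{M_\ep}\int(U-\theta_\ep)(F-\lambda_\ep)+C\nu-AI\\
&\le-\frac\beta{M_\ep}\|U-\theta_\ep\|_2^2+\frac1{M_\ep}\int Ug+C\nu-AI .
\end{align*}
By \eqref{eq:loss}, \eqref{eq:poincare} and the bound $w_1\le C_0^2$,
\[
\int Ug\le\int u_1g=\int\rho_1(w_1-m_1)g+m_1\int(\rho_1-\rho_\ep)g\le CI^{1/2}+C\nu .
\]
Since $CI^{1/2}-AI\le C^2/A$, integration in time gives
\begin{equation}\label{eq:avg}
\limsup_{t\to\infty}\frac1t\int_{t_0}^t\|U-\theta_\ep\|_2^2\,ds\le C(\nu+1/A).
\end{equation}

\noindent{\bf Step 3.} \emph{Extinction of the competitors.} For $j\ge2$, \eqref{eq:loss} gives
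\[
\Big(\log\frac{m_j}{M_\ep}\Big)'=\frac1{m_j}\int u_j\big(g+F-f(\theta_\ep)\big)\le-\ep\bar d+C\|U-\theta_\ep\|_2 .
\]
By \eqref{eq:avg}, $\limsup t^{-1}\log m_j\le-3\delta+C(\nu+1/A)^{1/2}$. For small $\nu$ and large $A$ this is at most $-2\delta$. Hence $\|u_j\|_\infty=O(e^{-\delta t})$.

\medskip
\noindent{\bf Step 4.} \emph{Convergence of $u_1$.} We have $\int\rho_1f(x,t,0)\ge\lambda_\ep+\beta M_\ep-C\nu$, and the right side has positive time average if $\nu$ is small. By \eqref{eq:log}, the zero solution of \eqref{eq:single} for $S_1$ is then linearly unstable. We use the following standard result \cite[Section 28]{Hess}, \cite[Section 3.1]{Zhao}. If the growth rate of a scalar periodic-parabolic Neumann problem is strictly decreasing in the density and negative at large densities, and zero is linearly unstable, then there is a unique positive periodic solution, and it attracts all nontrivial nonnegative solutions uniformly. Applied to the equation for $u/\rho_1$, this gives $\hat\theta$.

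By Step 3, $0\le f(u_1)-F\le C'e^{-\delta t}$ for a constant $C'$ depending on the solution. Let $v$ solve \eqref{eq:single} for $S_1$ with $v=u_1$ at a large time $s$. The comparison principle gives
\[
v\exp\Big(-\int_s^tC'e^{-\delta\tau}\,d\tau\Big)\le u_1\le v\qquad\text{for }t\ge s .
\]
Letting $t\to\infty$ and then $s\to\infty$, we obtain $\|u_1-\hat\theta\|_\infty\to0$. \qed

\subsection{Environments that are not periodic}\label{sec:aper}

In this subsection we drop periodicity. We assume that $f$ and its first derivatives are bounded on $\bar\Omega\times[0,\infty)\times[0,R]$ for each $R$, that $\partial_uf\le-\beta$, and that $\inf_{t\ge0}\int_t^{t+T}f_0\,ds>0$ for some $T$. Strategies are as in Definition \ref{def:strategy}, with all bounds uniform in $t\ge0$.

Let $M$ be any positive solution of \eqref{eq:ODE} with $\ep=0$. The estimates in Lemma \ref{lem:floor} are uniform in time, and they show that $M$ is bounded above and away from zero. Set $\lambda=\ell(t,M)$ and $\theta^*=\Theta(x,t,\lambda)$, and define $\rho^*$ and $\sigma$ as before. Ideal free strategies again exist by \eqref{eq:poisson}.

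\begin{theorem}\label{thm:aper}
Let $\rho_1=\rho^*$. For each solution of \eqref{eq:system} there is $\chi\in(0,1]$ such that
\[
\|u_1-\chi\theta^*\|_\infty\to0,\qquad\frac1M\sum_{j\ge2}m_j\to1-\chi .
\]
If $N=2$, then $\|u_2\|_\infty\to0$ if and only if
\begin{equation}\label{eq:crit}
\int_0^\infty\!\!\int\big[(\rho_2-\rho^*)^2+\sigma\rho_2\big]\,dx\,dt=\infty .
\end{equation}
\end{theorem}

\begin{proof}
Periodicity was not used in Lemma \ref{lem:bounds}, in \eqref{eq:D1} and \eqref{eq:D2}, or in Steps 1 and 3 of the proof of Theorem \ref{thm:main}. Thus $E_{e_1}=Y+H$ decreases to a limit $E_\infty\ge0$, $D$ and $X_i$ are integrable, $X_i\to0$, and $z_1$ lies between positive constants. The function $y_1+Y-1$ is Lipschitz and is bounded by $\omega/M$, which is square integrable. So it tends to zero. Also $|H-h(y_1)|\le CX_1^{1/2}\to0$. It follows that $E_{e_1}+\log y_1\to0$, that is, $y_1\to\chi:=e^{-E_\infty}$. Then $Y\to1-\chi$, and Step 3 gives the uniform convergence of $u_1$.

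Let $N=2$. By Lemma \ref{lem:bounds}, $\|u_2\|_\infty\to0$ if and only if $\chi=1$. We have
\[
y_2(\rho_2-\rho^*)=\frac{U-\theta^*}M-(y_1+y_2-1)\rho^*-\sum_i\rho_i(z_i-y_i),
\]
so $y_2^2\|\rho_2-\rho^*\|_2^2\le C(D+X_1+X_2)$. Also $y_2\int\sigma\rho_2\le C\int\sigma U\le CD$. If $\chi<1$, the integral in \eqref{eq:crit} is therefore finite. Conversely, by \eqref{eq:log} and \eqref{eq:D},
\[
\frac d{dt}\int\rho_2\log z_2\ge\int\rho_2V\ge\Big(\frac mM\Big)'-C\omega\|\rho_2-\rho^*\|_2-\int\sigma\rho_2 .
\]
If the integral in \eqref{eq:crit} is finite, the last two terms are integrable. Then $\log y_2\ge\int\rho_2\log z_2$ is bounded below, and $\chi<1$.
\end{proof}

\section{Conclusions}\label{sec:5}

Every viable periodic environment has one ideal free distribution, and a community is uninvadable exactly when some mixture of its strategies produces that distribution. The condition \eqref{eq:R} of \cite{CCL} says that the distribution fills the whole habitat. When it fails, the best use of the habitat is to leave parts of it for part of the year, and the ideal free strategy is a form of migration.

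The endless succession suggested in \cite{CCL} is indeed possible among classical strategies: by Theorem \ref{thm:displace}, every such community can be eliminated by a newcomer. The succession nevertheless has a well-defined target. By Theorem \ref{thm:invade}(c), a periodic community that is only weakly invadable must have total density close to $\theta^*$ in mean square. The strategy that produces $\theta^*$ is a limit of regular ones, and it cannot be invaded.

There are limits to these results. The exact ESS may require instantaneous travel, as Remark \ref{rmk:islands} shows, so a cost of movement or a bound on speed would change the problem. The species differ only in dispersal, and we have not treated the predator-prey systems of \cite{CCLZ}. In aperiodic environments we have an exact criterion for the exclusion of one competitor, but not of several.

\appendix
\section{The degenerate dispersal equation}

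Fix a strategy $(\rho,a,J)$. Periodicity is not used here. Given $g\in L^2(\Omega\times(s,s'))$, consider $w\in L^2(s,s';H^1(\Omega))$ such that $\partial_t(\rho w)\in L^2(s,s';H^1(\Omega)')$ and, for a.e.\ $t$,
\begin{equation}\label{eq:weak}
\langle\partial_t(\rho w),\varphi\rangle=-\int(a\nabla w-wJ)\cdot\nabla\varphi+\int\rho g\varphi\qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
A solution of \eqref{eq:lin} is such a function with $g=Fw$. The initial value $w^0$ is imposed as $(\rho w)(s)=\rho(\cdot,s)w^0$. For the general theory of such equations see \cite[Chapter III]{Show}; we prove what we need.

Fix $p>2$ with $H^1(\Omega)\subset L^p(\Omega)$. Since $\int\rho=1$, the Sobolev--Poincar\'e inequality gives
\begin{equation}\label{eq:poincare}
\Big\|\varphi-\int\rho\varphi\Big\|_p\le C\|\nabla\varphi\|_2 ,
\end{equation}
with $C$ depending only on $\Omega$ and $\sup\rho$. The next identity is a version of the general relative entropy identity \cite{MMP}.

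\begin{lemma}\label{lem:chain}
Let $w\in L^2(s,s';H^1)$ with $\partial_t(\rho w)\in L^2(s,s';(H^1)')$. Then $\sqrt\rho\,w\in C([s,s'];L^2)$. If $\phi\in C^2(\R)$ and $\phi''$ is bounded, then $\int\rho\phi(w)$ is absolutely continuous, and
\begin{equation}\label{eq:chain}
\frac d{dt}\int\rho\phi(w)=\langle\partial_t(\rho w),\phi'(w)\rangle+\int\partial_t\rho\,\big(\phi(w)-w\phi'(w)\big).
\end{equation}
If $w$ satisfies \eqref{eq:weak}, then
\begin{equation}\label{eq:entropy}
\frac d{dt}\int\rho\phi(w)=-\int a\phi''(w)|\nabla w|^2+\int\rho g\phi'(w).
\end{equation}
\end{lemma}

\begin{proof}
Extend $\rho$ and $w$ by even reflection at $s$ and $s'$, and let a superscript $\delta$ denote mollification in time. Since $\rho$ is Lipschitz, Friedrichs' commutator lemma gives $\partial_t(\rho w^\delta)-(\partial_t(\rho w))^\delta\to0$ in $L^2$. Hence $w^\delta\to w$ in $L^2(H^1)$ and $\partial_t(\rho w^\delta)\to\partial_t(\rho w)$ in $L^2((H^1)')$.

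Formula \eqref{eq:chain} holds for $w^\delta$ and for $w^\delta-w^{\delta'}$ by the product rule. With $\phi(r)=r^2$ it shows that $\sqrt\rho\,w^\delta$ is Cauchy in $C([s,s'];L^2)$. Since $\phi'(w^\delta)\to\phi'(w)$ in $L^2(H^1)$, we can pass to the limit in the time-integrated form of \eqref{eq:chain}. By Definition \ref{def:strategy}(iii), its last term equals $-\int w\phi''(w)J\cdot\nabla w$. This cancels the term containing $J$ in \eqref{eq:weak} with $\varphi=\phi'(w)$, and \eqref{eq:entropy} follows.
\end{proof}

By the continuity in this lemma, bounds on $w$ that hold a.e.\ in space and time also hold at every time, a.e.\ with respect to $\rho(\cdot,t)\,dx$. We use this without further comment.

\begin{lemma}\label{lem:comp}
Let $F$ and $w^0$ be bounded. Then \eqref{eq:lin} has a unique solution with initial value $w^0$. If $w^0\ge0$, $L_1\le F\le L_2$, and $\tilde w$ is the solution with $F=0$ and the same initial value, then
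\[
0\le\tilde w\le\|w^0\|_\infty,\qquad e^{L_1(t-s)}\tilde w\le w\le e^{L_2(t-s)}\tilde w\qquad\text{a.e.\ in }\Omega\times(s,s').
\]
Also, if $F=0$ and $w^0$ lies between two constants $\rho(\cdot,s)\,dx$-a.e., then $w$ lies between them a.e.
\end{lemma}

\begin{proof}
Use Galerkin's method with spaces of polynomials in $x$, which are dense in $H^1(\Omega)$. The mass matrix $(\int\rho\varphi_k\varphi_l)$ is Lipschitz in $t$. It is positive definite, since a nonzero polynomial vanishes only on a null set. As initial values take the projections of $w^0$ in $L^2(\rho(\cdot,s)dx)$. The approximations satisfy \eqref{eq:entropy} with $\phi(r)=r^2$, so they are bounded in $L^2(H^1)$ by Gronwall's inequality and \eqref{eq:poincare}. A weak limit is a solution.

Suppose $v$ satisfies \eqref{eq:weak} with $g\le Fv$ and $(\rho v)(s)\le0$. The function $\phi(r)=r_+^3/(1+r_+)$ satisfies $0\le r\phi'\le3\phi$ and $0\le\phi''\le2$, with $\phi''>0$ for $r>0$. By \eqref{eq:entropy} and Gronwall's inequality, $\int\rho\phi(v)=0$ and $\nabla v_+=0$. Hence $v\le0$ a.e. Uniqueness and all the stated bounds follow by applying this to differences, since constants are solutions when $F=0$.
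\end{proof}

The following Harnack inequality is proved by the method of Nash \cite{Nash}; see also \cite{FS}. Its constant does not involve $\inf\rho$, $\sup a$ or $J$.

\begin{lemma}\label{lem:harnack}
For $\tau>0$ there is $C_\tau$, depending only on $\tau$, $\Omega$, $\sup\rho$ and $\inf a$, with the following property. If $w\ge0$ is a bounded solution of \eqref{eq:lin} for $t\ge s$ with $F=0$ and mass $m=\int\rho w$, then
\[
m/C_\tau\le w\le C_\tau m\qquad\text{for }t\ge s+\tau .
\]
\end{lemma}

\begin{proof}
We may take $m=1$ and $s=0$. Let $X=\int\rho(w-1)^2$, and define $\alpha\in(0,1)$ by $1/2=\alpha+(1-\alpha)/p$. H\"older's inequality, the bound $\int\rho|w-1|\le2$ and \eqref{eq:poincare} give $X\le C\|\nabla w\|_2^{2(1-\alpha)}$. By \eqref{eq:entropy}, $X'\le-cX^{1/(1-\alpha)}$. Hence $\int\rho w^2\le C_1$ for $t\ge\tau/4$, regardless of the initial value. By the Cauchy--Schwarz inequality, $\int_{\{w\ge1/2\}}\rho\ge1/(4C_1)$ at these times.

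For $\delta>0$ put $Z=\int\rho\log(w+\delta)$. For $t\ge\tau/4$, \eqref{eq:entropy} and \eqref{eq:poincare} give
\[
Z'\ge c\int\rho\big(\log(w+\delta)-Z\big)^2\ge c'\big(-\log2-Z\big)_+^2 .
\]
So $Z(\tau/2)\ge-C_2$ independently of $\delta$, and therefore $\int\rho\log w\ge-C_2$ at time $\tau/2$.

Let $\zeta^0\ge0$ be bounded, with $\int\rho(\cdot,\tau)\zeta^0=1$. Solve the no-flux problem
\[
-\partial_t(\rho\zeta)=\nabla\cdot[a\nabla\zeta+\zeta J]
\]
backward from $\zeta^0$ at time $\tau$. After reversing time this is \eqref{eq:lin} for a strategy with current $-J$. Thus $\int\rho\zeta^2\le C_1$ and $\int\rho\log\zeta\ge-C_2$ at time $\tau/2$. Polarizing \eqref{eq:chain} with $\phi(r)=r^2$, we obtain
\[
\frac d{dt}\int\rho w\zeta=\langle\partial_t(\rho w),\zeta\rangle+\langle\partial_t(\rho\zeta),w\rangle-\int J\cdot\nabla(w\zeta)=0 .
\]
At time $\tau/2$, the inequalities of Jensen and Cauchy--Schwarz give $e^{-2C_2}\le\int\rho w\zeta\le C_1$. The same bounds hold at time $\tau$. As $\zeta^0$ is arbitrary, $e^{-2C_2}\le w(\cdot,\tau)\le C_1$ a.e.\ with respect to $\rho(\cdot,\tau)\,dx$. Lemma \ref{lem:comp} extends this to later times.
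\end{proof}

\begin{proposition}\label{prop:wp}
For bounded nonnegative $w_i(\cdot,0)$, system \eqref{eq:system} has a unique nonnegative solution that is bounded on bounded time intervals. Replace each $S_i$ by the regular strategy $((1-\ep)\rho_i+\ep,\,a_i,\,(1-\ep)J_i)$, keeping $w_i(\cdot,0)$. Then, as $\ep\to0$, the densities converge to $u_i$ in $L^2(\Omega\times(0,\tau))$ for every $\tau$.
\end{proposition}

\begin{proof}
Fix $\tau$, let $L=\sup f_0>0$, and let $R=e^{L\tau}\sum_i\|w_i(\cdot,0)\|_\infty\sup\rho_i$. Given a measurable $U$ with $0\le U\le R$, solve \eqref{eq:lin} for each $S_i$ with $F=f(U)$. By Lemma \ref{lem:comp}, $0\le\sum_i\rho_iw_i\le R$. For two inputs $U$ and $\hat U$, \eqref{eq:entropy} gives
\[
\frac d{dt}\int\rho_i(w_i-\hat w_i)^2\le C\int\rho_i(w_i-\hat w_i)^2+C\|U-\hat U\|_2^2 .
\]
So $U\mapsto\sum_i\rho_iw_i$ is a contraction in the norm $\sup_te^{-kt}\|\cdot\|_2$ for large $k$. Every bounded nonnegative solution satisfies $U\le R$ by Lemma \ref{lem:comp}. This proves existence and uniqueness.

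For the regularized strategies, the functions $w_i^\ep$ are bounded in $L^\infty$ and in $L^2(H^1)$ uniformly in $\ep$, by Lemma \ref{lem:comp} and \eqref{eq:entropy}. Since the profiles are uniformly Lipschitz, the densities $u_i^\ep$ are bounded in $L^2(H^1)$, and $\partial_tu_i^\ep$ is bounded in $L^2((H^1)')$. By the Aubin--Lions lemma, along a subsequence $u_i^\ep$ converges strongly in $L^2$ and $w_i^\ep$ converges weakly in $L^2(H^1)$. The limit solves \eqref{eq:system}, so by uniqueness the whole family converges.
\end{proof}

\end{document}
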